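\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The law of Ornstein--Uhlenbeck--Kac processes for arbitrary rates, velocity distributions and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite-time law of the Ornstein--Uhlenbeck--Kac (OU-K) process in $\R^d$ whose driving velocity is redrawn at Poisson times from an arbitrary distribution. Duong, Auffenberg and Steidl recently expressed this law by Legendre polynomials when $d=1$, the velocities are $\pm c$, and the switching rate is an integer multiple of the mean-reversion rate. We remove all three restrictions by showing that, at each time, the rescaled process is distributed as the barycenter of an explicit finite Poisson cloud. This gives all half-space probabilities as single integrals, and Lauricella densities for finitely many velocities. We characterize exactly when the law is piecewise polynomial at all times. For uniformly distributed directions in the plane, the density is elementary for every rate, and the velocity field does not depend on the switching rate. Finally, we extend the uniform velocity bound used in OU-K generative models to all rates, all dimensions and all bounded velocity distributions.
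\end{abstract}

\section{Introduction}

Ornstein--Uhlenbeck equations driven by a noise of finite speed appear in several fields. They describe run-and-tumble particles in a harmonic trap \cite{DKMSS,GMS} and gene expression under a switching promoter \cite{Herbach}. Recently, Duong, Auffenberg and Steidl \cite{DAS} used such an \emph{Ornstein--Uhlenbeck--Kac} (OU-K) process as the noising mechanism of a generative flow model. This application requires the law and the velocity field at every \emph{finite} time.

After a change of time and scale, one has to find the law of a particle $Z_u$ whose switching rate decays like $1/(1+u)$. Put
\begin{equation}\label{eq:Tz}
T\coloneqq 1+u,\qquad z=z(u,x)\coloneqq\frac{T^2+1-|x|^2}{2T}.
\end{equation}
The main result \cite[Theorem 3.11]{DAS} concerns a particle on the line with velocities $\pm1$ and flip rate $k/(1+u)$, where $k\in\N$. In terms of the Legendre polynomials $L_k$, its law is
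\begin{equation}\label{eq:DAS}
\frac{1}{2T^k}\Big(\delta_{-u}+\delta_u+\Big(L_k'(z)-\frac1T L_{k-1}'(z)\Big)\mathbf 1_{\{|x|<u\}}\d x\Big).
\end{equation}
Higher dimensions are treated there componentwise, which makes the noise non-radial.

For two velocities, non-integer $k$ leads to hypergeometric functions. This is noted in \cite[Remark 3.13]{DAS}, and exact solutions of this model go back to Sancho \cite{Sancho}; see also \cite{DKMSS}. A planar model with four directions was solved in \cite{SLMS} by splitting it into two independent two-velocity processes. These solutions use a reduction to a scalar second-order equation, which is special to two velocities. For general velocity distributions, the exact results known to us concern moments \cite{SYP} or the \emph{stationary} law. The latter was found for the isotropic planar model by Frydel \cite{Frydel}. Gu\'eneau, Majumdar and Schehr \cite{GMS} obtained it for general bounded velocities on the line and for the isotropic model in every dimension, by identifying it with the law of a Dirichlet mean and applying the formula of Cifarelli and Regazzini \cite{CR}.

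In this paper, we obtain the law at \emph{every time}, for \emph{every rate} and \emph{every velocity distribution} $\nu$ on $\R^d$. No symmetry or moment assumption is needed. Suppose that the velocity is redrawn from $\nu$ at rate $\alpha/(1+u)$. Our main result, Theorem \ref{thm:main}, states that
\[
\frac{Z_u}{u}\overset{d}{=}\frac{EA+\sum_j W_jA_j}{E+\sum_jW_j},
\]
where $(W_j,A_j)$ are the points of a Poisson process with intensity $\alpha w^{-1}(e^{-w}-e^{-Tw})\d w\,\nu(\mathrm dv)$, and $E\sim{\rm Exp}(1)$, $A\sim\nu$ are independent of each other and of this process. The theorem also gives the joint law with the initial and final velocities, and it expresses every half-space probability by one explicit integral.

We deduce a finite-time version of the Cifarelli--Regazzini formula, and a Lauricella formula for finitely many velocities which contains \eqref{eq:DAS}. Theorem \ref{thm:poly} identifies the full range of the polynomial phenomenon in \eqref{eq:DAS}: apart from deterministic motion, it occurs at all times if and only if the measure $\alpha\nu$ is integer-valued. For uniform directions in the plane, Theorem \ref{thm:plane} shows that the density inside the wave front is
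\[
\frac{\alpha}{2\pi T^{\alpha+1}}\,\frac{\big(z+\sqrt{z^2-1}\big)^{\alpha}}{\sqrt{z^2-1}}\qquad\text{for every }\alpha>0,
\]
with the same variable $z$ as on the line. This provides a radial OU-K process with an elementary law.

\paragraph{Outline of the paper.}
Section \ref{sec:setting} defines the processes. In Section \ref{sec:law}, we prove the barycenter representation and derive the explicit laws. Section \ref{sec:velocity} treats the velocity fields and their boundedness. Two proofs are deferred to Appendix \ref{sec:appendix}.

\section{Ornstein--Uhlenbeck--Kac process in $\R^d$}\label{sec:setting}

\textbf{The OU-K process.} Let $\nu$ be a probability measure on $\R^d$, and let $\lambda,\theta>0$ and $\mu\in\R^d$. Take a Poisson process $(N_t)_t$ of rate $\lambda$, velocities $U_0,U_1,\ldots\sim\nu$ and an initial value $Y_0$, all independent. The OU-K process solves
\[
\d Y_t=\theta(\mu-Y_t)\d t+U_{N_t}\d t .
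\]
We call the jump times of $(N_t)_t$ \emph{renewals}, and the intervals between them \emph{runs}.
\\[1ex]
\textbf{The inhomogeneous Kac process.} As in \cite[Proposition 3.5]{DAS}, variation of constants and the substitution $u=e^{\theta t}-1$ give
\begin{equation}\label{eq:YZ}
Y_t=e^{-\theta t}Y_0+\mu(1-e^{-\theta t})+\frac{e^{-\theta t}}{\theta}Z_{e^{\theta t}-1},
\qquad Z_u\coloneqq\int_0^uV_s\d s,\quad V_s\coloneqq U_{\tilde N_s}.
\end{equation}
Here $\tilde N_s\coloneqq N_{\log(1+s)/\theta}$ is a Poisson process with rate
\[
\frac{\alpha}{1+s},\qquad \alpha\coloneqq\frac\lambda\theta .
\]
It therefore suffices to study $(Z_u)_u$. If $d=1$ and $\nu=\frac12(\delta_{-1}+\delta_1)$, each renewal flips the velocity with probability $\frac12$. Thus \eqref{eq:DAS} is the case $\alpha=2k$.

\paragraph{Definitions and notational conventions.}
We keep the abbreviations \eqref{eq:Tz}, and $\N=\{1,2,\dots\}$. The principal logarithm is $\Log$, and $\sgn0=0$. For a finite set $I\neq\emptyset$, let $\Delta_I\coloneqq\{x\in(0,\infty)^I:\sum_ix_i=u\}$. Densities on $\Delta_I$ refer to Lebesgue measure $\d x$ in all but one of the coordinates. This measure is invariant under permutations, and it is a unit point mass if $|I|=1$.

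\section{Law of the inhomogeneous Kac process}\label{sec:law}

We work with the run lengths rather than with a differential equation. They are strongly dependent, but $Z_u$ does not see the order of the runs. Once this order is forgotten, the lengths become normalized independent variables.

This can be read as a bounded-window form of the scale invariant spacing lemma, see Arratia \cite[Section 20]{Arratia} and Pitman and You \cite{PY}. The proof described in \cite{Arratia} uses the kernel $e^{-rw}$, which also appears below. A related conditional Poisson structure for infinite Bernoulli sequences is given in \cite{HSS}. The passage from a ratio to the sign of a linear statistic is a standard device for means of normalized random measures \cite{RLP}.

\subsection{OU--K and Poisson barycenters}

Fix $u>0$ and set
\[
g(w)\coloneqq\frac{e^{-w}-e^{-Tw}}{w}=\int_1^Te^{-rw}\d r,\qquad\text{so that}\quad\int_0^\infty g(w)\d w=\log T .
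\]
Let $M\sim{\rm Poi}(\alpha\log T)$, let $W_1,W_2,\dots$ have density $g/\log T$, let $E,E'\sim{\rm Exp}(1)$, and let $A,A',A_1,A_2,\ldots\sim\nu$, all independent. Then $(W_j,A_j)_{j\le M}$ is a Poisson process with intensity $\alpha g(w)\d w\,\nu(\mathrm dv)$. Define
\[
S\coloneqq\sum_{j=1}^MW_j,\quad R\coloneqq\sum_{j=1}^MW_jA_j,\quad
S^*\coloneqq\frac{E'}{T}+S+E,\quad R^*\coloneqq\frac{E'A'}{T}+R+EA .
\]

\begin{theorem}[Law of inhomogeneous Kac process for arbitrary $\alpha$, $\nu$ and $d$]\label{thm:main}
For all $\alpha,u>0$ and every probability measure $\nu$ on $\R^d$, the following statements hold.
\begin{itemize}
\item[\rm i)] The joint laws with the final and with the initial velocity are
\begin{equation}\label{eq:bary}
(Z_u,V_u)\overset d=\Big(u\,\frac{R+EA}{S+E},\,A\Big),\qquad
(Z_u,V_0)\overset d=\Big(u\,\frac{R+E'A'/T}{S+E'/T},\,A'\Big).
\end{equation}
\item[\rm ii)] For measurable $F,G\ge0$,
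\begin{align}
\E[F(Z_u)]&=\frac{T}{\alpha u}\,\E\Big[S\,F\Big(\frac{uR}{S}\Big);\,S>0\Big],\label{eq:sizebias}\\
\E[G(V_0,Z_u,V_u)]&=T^{-\alpha}\,\E[G(A,uA,A)]+\frac{\alpha u}{T}\,\E\Big[\frac1{S^*}\,G\Big(A',\frac{uR^*}{S^*},A\Big)\Big].\label{eq:kernel}
\end{align}
\item[\rm iii)] For every affine $\ell\colon\R^d\to\R$ and every real $\varphi\in L^1(\nu)$,
\begin{multline}\label{eq:halfspace}
\E\big[\varphi(V_u)\sgn\ell(Z_u/u)\big]\\
=\frac2\pi\int_0^\infty\im\bigg[\int\frac{\varphi(v)\,\nu(\mathrm dv)}{1-is\ell(v)}\,
\exp\Big(\alpha\int\Log\frac{1-is\ell(v)/T}{1-is\ell(v)}\,\nu(\mathrm dv)\Big)\bigg]\frac{\d s}{s},
\end{multline}
where the outer integral is the limit of $\int_\varepsilon^{1/\varepsilon}$ as $\varepsilon\downarrow0$.
\end{itemize}
\end{theorem}

For $\varphi=1$, formula \eqref{eq:halfspace} gives the distribution function of every projection of $Z_u$, and so determines its law. Formula \eqref{eq:kernel} describes the transition kernel of position and velocity, for $\nu$-almost every initial velocity.

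The proof uses an elementary symmetrization identity. For $\sigma,y>0$, let
\[
h_\sigma(y)\coloneqq\frac{1-e^{-\sigma y}}{y}=\int_0^\sigma e^{-ry}\d r .
\]

\begin{lemma}\label{lem:sym}
For $m\ge0$ and $b,y_1,\dots,y_m>0$, summation over the permutations $\pi$ of $\{1,\dots,m\}$ gives
\[
\sum_{\pi}\frac1b\prod_{j=1}^m\frac{1}{b+y_{\pi(1)}+\dots+y_{\pi(j)}}
=\int_0^\infty e^{-b\sigma}\prod_{j=1}^mh_\sigma(y_j)\d\sigma .
\]
\end{lemma}

\begin{proof}
The right-hand side is the integral of $\exp(-b\sigma-\sum_jr_jy_j)$ over $\{\sigma>0,\ 0<r_j<\sigma\}$. Split this set into the regions $\sigma>r_{\pi(1)}>\dots>r_{\pi(m)}>0$. In each region, take the $m+1$ consecutive gaps $t_0,\dots,t_m>0$ of this chain as variables. The Jacobian is $1$, and the exponent becomes $-\sum_{j=0}^mt_j(b+y_{\pi(1)}+\dots+y_{\pi(j)})$. Integration gives the term indexed by $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
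1. On $\{\tilde N_u=n\}$, let $X_0,\dots,X_n$ be the successive run lengths in $[0,u]$. Then $Z_u=\sum_jX_jU_j$, $V_0=U_0$ and $V_u=U_n$. On this event, the ordered renewal times have density $T^{-\alpha}\prod_{j=1}^n\alpha/(1+s_j)$. Hence $(X_0,\dots,X_n)$ has on $\Delta_{\{0,\dots,n\}}$ the subprobability density
\[
f_n(x)=T^{-\alpha}\alpha^n\prod_{j=0}^{n-1}\frac1{1+x_0+\dots+x_j}
=T^{1-\alpha}\alpha^n\prod_{j=0}^{n}\frac1{1+x_0+\dots+x_j}.
\]
Consider a functional which is unchanged when the pairs $(X_j,U_j)$ with $j$ in a set $J$ are permuted. The $U_j$ are i.i.d.\ and independent of the run lengths. To compute its expectation, we may therefore replace $f_n$ by its average over the permutations of $(x_j)_{j\in J}$.

For functionals of $(Z_u,V_u)$, of $(Z_u,V_0)$, of $Z_u$, and of $(V_0,Z_u,V_u)$, we take $J=\{0,\dots,n-1\}$, $\{1,\dots,n\}$, $\{0,\dots,n\}$, and $\{1,\dots,n-1\}$, respectively. In the last case we assume $n\ge1$. By Lemma \ref{lem:sym}, with $b=1$ in the first and third case and $b=1+x_0$ otherwise, the four averages are
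\begin{align}
&T^{-\alpha}\frac{\alpha^n}{n!}\int_0^\infty e^{-\sigma}\prod_{j=0}^{n-1}h_\sigma(x_j)\d\sigma,\label{eq:last}\\
&T^{1-\alpha}\frac{\alpha^n}{n!}\int_0^\infty e^{-\sigma(1+x_0)}\prod_{j=1}^{n}h_\sigma(x_j)\d\sigma,\label{eq:first}\\
&T^{1-\alpha}\frac{\alpha^n}{(n+1)!}\int_0^\infty e^{-\sigma}\prod_{j=0}^{n}h_\sigma(x_j)\d\sigma,\label{eq:all}\\
&T^{-\alpha}\frac{\alpha^n}{(n-1)!}\int_0^\infty e^{-\sigma(1+x_0)}\prod_{j=1}^{n-1}h_\sigma(x_j)\d\sigma.\label{eq:both}
\end{align}

2. The map $(\sigma,x)\mapsto w\coloneqq\sigma x/u$ is a bijection from $(0,\infty)\times\Delta_{\{0,\dots,n\}}$ onto $(0,\infty)^{n+1}$, and
\[
\sigma=\sum_jw_j,\qquad \d w=\Big(\frac\sigma u\Big)^n\d\sigma\d x,\qquad
e^{-w_j}h_\sigma(x_j)=\frac\sigma u\,g(w_j),\qquad e^{-w_0-\sigma x_0}=e^{-Tw_0}.
\]
Let $\Pi_m(w_1,\dots,w_m)\coloneqq T^{-\alpha}\frac{\alpha^m}{m!}\prod_jg(w_j)$, which is the density of $(W_1,\dots,W_m)$ on $\{M=m\}$. The measures in $(\sigma,x)$ defined by \eqref{eq:last}--\eqref{eq:both} become, in this order,
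\begin{align*}
&\Pi_n(w_0,\dots,w_{n-1})\,e^{-w_n}\d w,
&&Te^{-Tw_0}\,\Pi_n(w_1,\dots,w_n)\d w,\\
&\frac{T\sigma}{\alpha u}\,\Pi_{n+1}(w_0,\dots,w_n)\d w,
&&\frac{\alpha u}{T\sigma}\,Te^{-Tw_0}\,\Pi_{n-1}(w_1,\dots,w_{n-1})\,e^{-w_n}\d w .
\end{align*}
Moreover, $\sum_jx_jU_j=u\sum_jw_jU_j/\sum_jw_j$. Summing over $n$ proves \eqref{eq:bary}, \eqref{eq:sizebias} and \eqref{eq:kernel}. The first term in \eqref{eq:kernel} is the contribution of $n=0$.

3. Since $\ell$ is affine, \eqref{eq:bary} shows that the left-hand side of \eqref{eq:halfspace} equals $\E[\varphi(A)\sgn D]$, where $D\coloneqq E\ell(A)+\sum_{j\le M}W_j\ell(A_j)$. For real $\zeta$,
\begin{equation}\label{eq:frullani}
\int_0^\infty(e^{i\zeta w}-1)g(w)\d w=\int_1^T\Big(\frac1{r-i\zeta}-\frac1r\Big)\d r=\Log\frac{1-i\zeta/T}{1-i\zeta}.
\end{equation}
Thus the square bracket in \eqref{eq:halfspace} is $\E[\varphi(A)e^{isD}]$. The integrals $\frac2\pi\int_\varepsilon^{1/\varepsilon}s^{-1}\sin(sD)\d s$ are uniformly bounded and converge to $\sgn D$. Fubini's theorem and dominated convergence give iii).
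\end{proof}

\subsection{A finite-time Cifarelli--Regazzini formula}

A projection of $Z_u$ is the one-dimensional process built from the same projection of $\nu$. In the absence of large atoms, its law is given by a real integral over a bounded interval. The ingredients are those of the stationary formula in \cite{CR,GMS}.

\begin{corollary}[Real integral formula]\label{cor:CR}
Let $d=1$, and let $\nu$ have compact support with $\alpha\nu(\{v\})<1$ for all $v$. Set $\Lambda(b)\coloneqq\exp\big(\alpha\int\log|b-v|\,\nu(\mathrm dv)\big)$. Then the law of $Z_u$ is the second distributional derivative of $C(x)\coloneqq\E[(Z_u-x)_+]$, and for all $y\in\R$,
\[
C(uy)=\frac{T^{1-\alpha}}{\pi\alpha}\int_0^\infty\frac{\Lambda(y+Tw)}{\Lambda(y+w)}\,
\sin\Big(\pi\alpha\,\nu\big((y+w,\,y+Tw]\big)\Big)\d w .
\]
\end{corollary}

The proof is a contour deformation, see Appendix \ref{sec:appendix}.

\begin{example}
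Let $\nu$ be uniform on the unit sphere in $\R^d$, $d\ge2$. Its first marginal has a density proportional to $(1-v^2)^{(d-3)/2}$ on $(-1,1)$. Hence Corollary \ref{cor:CR} gives the first marginal of $Z_u$ for every $\alpha>0$, and this determines the radial law of $Z_u$. For $d=3$, put $\kappa(b)\coloneqq|1+b|^{1+b}|1-b|^{1-b}$. Then, for $0\le y\le1$,
\[
C(uy)=\frac{T^{1-\alpha}}{\pi\alpha}\int_0^{1-y}\Big(\frac{\kappa(y+Tw)}{\kappa(y+w)}\Big)^{\alpha/2}
\sin\Big(\frac{\pi\alpha}{2}\min\{uw,\,1-y-w\}\Big)\d w .
\]
Given $|Z_u|=r$, the first coordinate is uniform on $[-r,r]$. Therefore the law of $|Z_u|$ on $(0,\infty)$ is $-2r\,C'''(r)$, in the sense of distributions.
\end{example}

\subsection{Finitely many velocities and polynomial laws}

Let $\alpha\nu=\sum_{i=1}^mk_i\delta_{c_i}$ with distinct $c_i\in\R^d$ and real $k_i>0$. Let $O_i$ be the time in $[0,u]$ spent with velocity $c_i$, so that $Z_u=\sum_iO_ic_i$. For $\emptyset\ne I\subset\{1,\dots,m\}$, let $\Omega_I$ be the event that $O_i>0$ exactly for $i\in I$. We use the Kummer function
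\[
\phi_k(y)\coloneqq\sum_{j\ge0}\binom kj\frac{y^j}{j!}={}_1F_1(-k;1;-y).
\]

\begin{theorem}[Law for finitely many velocities]\label{thm:finite}
On the events $\Omega_I$ and $\Omega_I\cap\{V_u=c_i\}$, $i\in I$, the vector $(O_l)_{l\in I}\in\Delta_I$ has the respective subprobability densities
\begin{align}
p_I(x)&=\frac{T^{1-\alpha}}{\alpha}\int_0^\infty e^{-\sigma}\prod_{l\in I}\sigma\phi_{k_l}'(\sigma x_l)\d\sigma,\label{eq:pI}\\
p_{I,i}(x)&=\frac{k_iT^{-\alpha}}{\alpha}\int_0^\infty e^{-\sigma}\phi_{k_i}(\sigma x_i)\prod_{l\in I\setminus\{i\}}\sigma\phi_{k_l}'(\sigma x_l)\d\sigma.\label{eq:pIi}
\end{align}
If $u<1$, or if $k_l\in\N$ for all $l\in I$, then $p_I$ is given by the Lauricella series of type $F_A$
\begin{equation}\label{eq:lauricella}
p_I(x)=\frac{T^{1-\alpha}}{\alpha}\sum_{j\in\N^I}\Big(\sum_{l\in I}j_l\Big)!\,\prod_{l\in I}\binom{k_l}{j_l}\frac{x_l^{j_l-1}}{(j_l-1)!}.
\end{equation}
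In the integer case, this is a polynomial of degree $\sum_{l\in I}(k_l-1)$.
\end{theorem}

If the $c_i$ are affinely independent, the $O_i/u$ are the barycentric coordinates of $Z_u/u$. Then \eqref{eq:pI} is the density of $Z_u$, in these coordinates scaled by $u$, on each face of the simplex with vertices $uc_i$.

\begin{proof}
The occupation times are symmetric functionals of the runs, so we may use \eqref{eq:all}. Suppose that $n_l\ge1$ runs have velocity $c_l$, $l\in I$, where $\sum_ln_l=n+1$. This has probability $(n+1)!\prod_l(k_l/\alpha)^{n_l}/n_l!$, given $n$. Adding the lengths in each group yields the density
\[
\frac{T^{1-\alpha}}{\alpha}\int_0^\infty e^{-\sigma}\prod_{l\in I}\frac{k_l^{n_l}}{n_l!}h_\sigma^{*n_l}(x_l)\d\sigma ,
\]
where $*$ is convolution on $(0,\infty)$. The Laplace transform of $h_\sigma$ at $s$ is $\log(1+\sigma/s)$. For $s>\sigma$, the transform of $\psi\coloneqq\sum_{n\ge1}k^nh_\sigma^{*n}/n!$ is therefore
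\[
\Big(1+\frac\sigma s\Big)^k-1=\sum_{j\ge1}\binom kj\frac{\sigma^j}{s^j}.
\]
This is also the transform of $\sigma\phi_k'(\sigma x)$. Since $0\le h_\sigma\le\sigma$, the series for $\psi$ converges locally uniformly, and so $\psi(x)=\sigma\phi_k'(\sigma x)$. Summing the nonnegative terms over the $n_l$ gives \eqref{eq:pI}.

For \eqref{eq:pIi}, start from \eqref{eq:last}. The last run has velocity $c_i$ with probability $k_i/\alpha$, and it contributes the factor $1$ in place of $h_\sigma$. The number of other runs with velocity $c_i$ may be zero. Hence the $i$-th factor becomes $1+\int_0^{x_i}\sigma\phi_{k_i}'(\sigma y)\d y=\phi_{k_i}(\sigma x_i)$.

Finally, \eqref{eq:lauricella} follows by termwise integration. The series terminates in the integer case. For $u<1$, it is dominated by a multiple of $\sigma^{|I|}e^{-\sigma(1-u)}$, because $\binom kj$ is bounded in $j$.
\end{proof}

\begin{remark}
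We recover \eqref{eq:DAS} as follows. Let $c_{1,2}=\pm1$ and $k_1=k_2=k\in\N$, so that $u=x_1+x_2$ and $x=x_1-x_2$. Then $x_1x_2=T(z-1)/2$ and $(1+x_1)(1+x_2)=T(z+1)/2$. By Vandermonde's identity,
\[
B\coloneqq\sum_{i,j\ge0}\binom{i+j}{i}\binom ki\binom kjx_1^ix_2^j
=\sum_{l=0}^k\binom kl^2(x_1x_2)^l\big((1+x_1)(1+x_2)\big)^{k-l}=T^kL_k(z).
\]
Legendre's equation gives $\partial_{x_1}\partial_{x_2}B=(\partial_u^2-\partial_x^2)B=\frac{2k}{T}\partial_uB$. By \eqref{eq:lauricella} and $zL_k'-kL_k=L_{k-1}'$, the density in $x$ is
\[
\frac{T^{1-2k}}{4k}\,\partial_{x_1}\partial_{x_2}B=\frac{\partial_uB}{2T^{2k}}=\frac1{2T^k}\Big(L_k'(z)-\frac1TL_{k-1}'(z)\Big).
\]
\end{remark}

The integer cases of Theorem \ref{thm:finite} are the only polynomial ones, even among velocity distributions with infinite support. We call a law on $\R$ \emph{piecewise polynomial} if its distribution function is a polynomial on each component of the complement of a finite set. Atoms are allowed.

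\begin{theorem}[Characterization of polynomial laws]\label{thm:poly}
Let $\alpha>0$, and let $\nu$ be any probability measure on $\R^d$ other than a Dirac measure. The following are equivalent.
\begin{itemize}
\item[\rm i)] $\nu$ has finite support, and $\alpha\nu(\{v\})\in\N$ for each of its atoms $v$.
\item[\rm ii)] For all $\xi\in\R^d$ and all $u>0$, the law of $\langle\xi,Z_u\rangle$ is piecewise polynomial.
\item[\rm iii)] For each $\xi\in\R^d$, this holds for uncountably many $u>0$.
\end{itemize}
\end{theorem}

The proof is given in Appendix \ref{sec:appendix}. Small times force finite support, and large times force integrality. In particular, the condition $k\in\N$ in \eqref{eq:DAS} is necessary for a polynomial density at all times.

\subsection{The radial OU--K process in the plane}

For a planar particle with uniform directions and a \emph{constant} renewal rate, the law is elementary \cite{Stadje}, and it can be computed by induction on the number of renewals \cite{Paasschens}. The same induction closes for the rate $\alpha/(1+u)$ if one uses the variable
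\[
\eta=\eta(u,x)\coloneqq\operatorname{arcosh}z(u,x),\qquad |x|\le u .
\]
Note that $|x|<u$ is equivalent to $z>1$.

\begin{theorem}[Law of the radial planar Kac process]\label{thm:plane}
Let $\nu$ be uniform on the unit circle, and let $\alpha,u>0$. Then
\begin{equation}\label{eq:plane-joint}
\P(Z_u\in\mathrm dx,\,V_u\in\mathrm d\omega)
=T^{-\alpha}\Big(\delta_{u\omega}(\mathrm dx)+\frac{\alpha}{\pi}\,\frac{e^{\alpha\eta}}{|T\omega-x|^2-1}\mathbf 1_{\{|x|<u\}}\d x\Big)\nu(\mathrm d\omega).
\end{equation}
The law of $Z_u$ consists of the mass $T^{-\alpha}$, spread uniformly on $\{|x|=u\}$, and the density
\begin{equation}\label{eq:plane}
\frac{\alpha\,e^{\alpha\eta}}{2\pi T^{\alpha+1}\sinh\eta},\qquad|x|<u .
\end{equation}
\end{theorem}

\begin{proof}
For $|x|<u$, we have $|T\omega-x|^2-1=2T(T-z-\langle x,\omega\rangle)>0$ and $(T-z)^2-|x|^2=z^2-1$. The mean of $(a-b\cos\vartheta)^{-1}$ over $\vartheta\in(0,2\pi)$ is $(a^2-b^2)^{-1/2}$ for $a>b\ge0$. Hence
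\begin{equation}\label{eq:angular}
\int\frac{\nu(\mathrm d\omega)}{|T\omega-x|^2-1}=\frac1{2T\sinh\eta},
\end{equation}
and \eqref{eq:plane} follows from \eqref{eq:plane-joint}. The first term of \eqref{eq:plane-joint} comes from $\{\tilde N_u=0\}$. It suffices to show that, on $\{\tilde N_u=n\}$ with $n\ge1$, the pair $(Z_u,V_u)$ has the density
\begin{equation}\label{eq:qn}
q_n(u,x,\omega)=\frac{T^{-\alpha}\alpha^n}{\pi\,(|T\omega-x|^2-1)}\,\frac{\eta^{n-1}}{(n-1)!}\,\mathbf 1_{\{|x|<u\}}
\end{equation}
with respect to $\d x\,\nu(\mathrm d\omega)$.

1. Let $n=1$ and fix the final direction $\omega$. Let $s$ be the renewal time, and let $\vartheta$ be the angle from $\omega$ to the initial direction $\omega'$. These variables carry the measure $T^{-\alpha}\frac{\alpha\d s}{1+s}\frac{\d\vartheta}{2\pi}$. The map $(s,\vartheta)\mapsto x=s\omega'+(u-s)\omega$ is a bijection from $(0,u)\times(0,2\pi)$ onto $\{|x|<u\}$, since its level curves are the circles tangent to the boundary from inside at $u\omega$. Its Jacobian is $s(1-\cos\vartheta)$. As
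\[
|T\omega-x|^2-1=|(1+s)\omega-s\omega'|^2-1=2s(1+s)(1-\cos\vartheta),
\]
we obtain \eqref{eq:qn} for $n=1$.

2. Assume \eqref{eq:qn} for some $n$ and all times. Let $s=r-1$ be the time of renewal number $n+1$, and put $x_r\coloneqq x-(T-r)\omega$ and $\eta_r\coloneqq\eta(r-1,x_r)$. This renewal occurs at rate $\alpha/r$, and no further one occurs up to time $u$ with probability $(r/T)^\alpha$. Together with \eqref{eq:angular}, this gives
\[
q_{n+1}(u,x,\omega)=\frac{T^{-\alpha}\alpha^{n+1}}{2\pi(n-1)!}\int_1^T\frac{\eta_r^{n-1}}{r^2\sinh\eta_r}\mathbf 1_{\{|x_r|<r-1\}}\d r .
\]
The integral vanishes for $|x|\ge u$. For $|x|<u$, the vector $b\coloneqq T\omega-x$ satisfies $|b|>1$ and $x_r=r\omega-b$. Therefore
\[
z(r-1,x_r)=\langle b,\omega\rangle-\frac{|b|^2-1}{2r}
\]
increases from $1-|x_1|^2/2\le1$ at $r=1$ to $z$ at $r=T$. Thus $\eta_r$ runs from $0$ to $\eta$ on the domain of integration, and $\sinh\eta_r\d\eta_r=\frac{|b|^2-1}{2r^2}\d r$. The integral equals $\frac{2\eta^n}{n(|b|^2-1)}$, which proves \eqref{eq:qn} for $n+1$.
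\end{proof}

Substitution in \eqref{eq:YZ} gives the law of the OU-K process itself.

\begin{corollary}[Law of the radial planar OU-K process]
Let the velocities be uniform on the circle of radius $c$, and let $Y_0=\mu=0$. Put $q\coloneqq e^{-\theta t}$, $t>0$. Then the law of $\theta Y_t/c$ consists of the mass $q^\alpha$, spread uniformly on $\{|y|=1-q\}$, and the density
\[
\frac{\alpha}{\pi Q}\Big(\frac{1+q^2-|y|^2+Q}{2}\Big)^{\alpha},\qquad
Q\coloneqq\sqrt{(1+q^2-|y|^2)^2-4q^2},\qquad |y|<1-q .
\]
\end{corollary}

\begin{remark}
As $t\to\infty$, we obtain the stationary density $\frac\alpha\pi(1-|y|^2)^{\alpha-1}$ of {\rm\cite{Frydel,GMS}}. Moreover, integrating \eqref{eq:plane} shows that $\eta(u,Z_u)\overset d=(\log T-E/\alpha)_+$. Thus one exponential variable and one uniform angle suffice to sample $Z_u$ exactly.
\end{remark}

\section{Inhomogeneous Kac and OU--K velocity field}\label{sec:velocity}

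In this section, $\nu$ has a finite first moment. Flow matching uses the field $v_Z(u,x)\coloneqq\E[V_u\mid Z_u=x]$, which solves the continuity equation for the law of $Z_u$ by the chain rule along paths. Following \cite[Section 4.3]{DAS}, we also consider the compressed process and its field,
\[
\hat Z_\tau\coloneqq(1-\tau)Z_{\tau/(1-\tau)},\qquad
v_{\hat Z}(\tau,x)\coloneqq\E[\partial_\tau\hat Z_\tau\mid\hat Z_\tau=x],\qquad\tau\in(0,1).
\]
With $u=\tau/(1-\tau)$, we have $\partial_\tau\hat Z_\tau=TV_u-Z_u$, where the factor $T$ blows up as $\tau\to1$. In the setting of \eqref{eq:DAS}, an inequality for Legendre polynomials nevertheless gives $|v_{\hat Z}|\le1$, see \cite[Proposition 4.8]{DAS}. Theorem \ref{thm:main} shows that this bound comes from an exact identity, which holds in general. All statements below hold almost everywhere with respect to the law of the position.

\begin{theorem}[Representation and boundedness of the velocity field]\label{thm:velocity}
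For all $\alpha>0$ and $d\geq1$,
\[
v_Z(u,x)=\frac{x+\E[V_0\mid Z_u=x]}{1+u},\qquad v_{\hat Z}(\tau,x)=\E[V_0\mid\hat Z_\tau=x].
\]
In particular, $v_{\hat Z}$ takes values in the closed convex hull of the support of $\nu$.
\end{theorem}

\begin{proof}
Let $F$ be bounded and measurable. We apply \eqref{eq:sizebias} to the components of $xF(x)$, then the Mecke formula \cite[Theorem 4.1]{LP} to the sum $R=\sum_jW_jA_j$, and finally \eqref{eq:bary}. This gives
\begin{align*}
\E[Z_uF(Z_u)]&=\frac T\alpha\,\E\Big[R\,F\Big(\frac{uR}S\Big);\,S>0\Big]
=T\int_0^\infty(e^{-w}-e^{-Tw})\,\E\Big[A\,F\Big(u\frac{R+wA}{S+w}\Big)\Big]\d w\\
&=T\,\E[V_uF(Z_u)]-\E[V_0F(Z_u)].
\end{align*}
Hence $\E[TV_u-Z_u\mid Z_u]=\E[V_0\mid Z_u]$, which is both identities.
\end{proof}

For $\mu=0$ and $\tau=1-e^{-\theta t}$, relation \eqref{eq:YZ} reads $Y_t=\hat Y_\tau\coloneqq(1-\tau)Y_0+\hat Z_\tau/\theta$. Differentiating and conditioning yields the bound needed for generative modeling.

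\begin{corollary}[Conditional OU-K velocity]
Let $\nu$ be supported in $\{|v|\le c\}$. For every $\alpha>0$, the velocity field of $\hat Y$ conditioned on $Y_0=y_0$ satisfies
\[
v^{\hat Y}_\tau(y\mid y_0)=-y_0+\frac1\theta\,v_{\hat Z}\big(\tau,\theta(y-(1-\tau)y_0)\big),\qquad
|v^{\hat Y}_\tau(y\mid y_0)|\le|y_0|+\frac c\theta .
\]
\end{corollary}

The underlying bound $|v_{\hat Z}|\le c$ is sharp. If $\nu$ is carried by $\{|v|=c\}$, it is attained on the wave front, which has probability at least $T^{-\alpha}$. Finally, the laws of Section \ref{sec:law} give the fields in closed form.

\begin{corollary}[Explicit velocity fields]\label{cor:fields}
Let $\alpha>0$ be arbitrary.
\begin{itemize}
\item[\rm i)] In Theorem \ref{thm:finite}, let the $c_i$ be affinely independent. Then, for $x\in\Delta_I$,
\[
v_Z\Big(u,\sum_{i\in I}x_ic_i\Big)=\frac1{p_I(x)}\sum_{i\in I}p_{I,i}(x)\,c_i .
\]
\item[\rm ii)] In Theorem \ref{thm:plane}, the field does not depend on $\alpha$ and equals
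\[
v_Z(u,x)=\frac{x}{1+u-z+\sqrt{z^2-1}},\qquad|x|\le u .
\]
\end{itemize}
\end{corollary}

\begin{proof}
Part i) holds because $Z_u$ determines the occupation times. For ii), let $|x|<u$. By \eqref{eq:plane-joint}, the conditional density of $V_u$ is proportional to $(T-z-\langle x,\omega\rangle)^{-1}$. Under a density proportional to $(a-b\cos\vartheta)^{-1}$, the mean of $\sin\vartheta$ is $0$ and the mean of $\cos\vartheta$ is $b/(a+\sqrt{a^2-b^2})$. Insert $a=T-z$ and $b=|x|$. On $\{|x|=u\}$, we have $z=1$ and $V_u=x/u$.
\end{proof}

\begin{remark}
Our arguments use that the new velocity is independent of the old one and that $\theta$ is a scalar. General Markov switching and matrix-valued drifts are not covered.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arratia} R. Arratia. On the central role of the scale invariant Poisson processes on $(0,\infty)$. In \emph{Microsurveys in Discrete Probability}, AMS, 1998. arXiv:1611.05572.

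\bibitem{CR} D. M. Cifarelli and E. Regazzini. Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.}, 18:429--442, 1990.

\bibitem{CS} H. B. Curry and I. J. Schoenberg. On P\'olya frequency functions IV: The fundamental spline functions and their limits. \emph{J. Analyse Math.}, 17:71--107, 1966.

\bibitem{DKMSS} A. Dhar, A. Kundu, S. N. Majumdar, S. Sabhapandit, and G. Schehr. Run-and-tumble particle in one-dimensional confining potentials: Steady-state, relaxation, and first-passage properties. \emph{Phys. Rev. E}, 99:032132, 2019.

\bibitem{DAS} R. Duong, J. Auffenberg, and G. Steidl. Finite speed Ornstein-Uhlenbeck-Kac processes and their applications in generative modeling. arXiv:2611.17625, 2026.

\bibitem{Frydel} D. Frydel. Run-and-tumble oscillator: moment analysis of stationary distributions. arXiv:2309.12537, 2023.

\bibitem{Gantmacher} F. R. Gantmacher. \emph{The Theory of Matrices}, volume 2. Chelsea, 1959.

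\bibitem{GMS} M. Gu\'eneau, S. N. Majumdar, and G. Schehr. Exact stationary state of a $d$-dimensional run-and-tumble particle in a harmonic potential. arXiv:2602.08436, 2026.

\bibitem{Herbach} U. Herbach. Stochastic gene expression with a multistate promoter: breaking down exact distributions. arXiv:1804.05740, 2018.

\bibitem{HSS} F. W. Huffer, J. Sethuraman, and S. Sethuraman. A study of counts of Bernoulli strings via conditional Poisson processes. \emph{Proc. Amer. Math. Soc.}, 137:2125--2134, 2009.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Paasschens} J. C. J. Paasschens. Solution of the time-dependent Boltzmann equation. \emph{Phys. Rev. E}, 56:1135--1141, 1997.

\bibitem{PY} J. Pitman and Z. You. The range of a self-similar additive gamma process is a scale invariant Poisson point process. arXiv:2111.09409, 2021.

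\bibitem{RLP} E. Regazzini, A. Lijoi, and I. Pr\"unster. Distributional results for means of normalized random measures with independent increments. \emph{Ann. Statist.}, 31:560--585, 2003.

\bibitem{Sancho} J. M. Sancho. Stochastic processes driven by dichotomous Markov noise: Some exact dynamical results. \emph{J. Math. Phys.}, 25:354--359, 1984.

\bibitem{SLMS} N. R. Smith, P. Le Doussal, S. N. Majumdar, and G. Schehr. Exact position distribution of a harmonically-confined run-and-tumble particle in two dimensions. arXiv:2207.10445, 2022.

\bibitem{Stadje} W. Stadje. The exact probability distribution of a two-dimensional random walk. \emph{J. Stat. Phys.}, 46:207--216, 1987.

\bibitem{SYP} A. Sun, F. Ye, and R. Podgornik. Exact moments for a run and tumble particle in a harmonic trap with a finite tumble time. arXiv:2409.00578, 2024.

\end{thebibliography}

\appendix
\section{Additional Proofs}\label{sec:appendix}

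\begin{proof}[\textbf{Proof of Corollary \ref{cor:CR}}]
The statement about $C''$ holds for every integrable random variable. Translating $\nu$, we may assume $y=0$. By \eqref{eq:sizebias}, we have $C(0)=\frac T\alpha\E[R_+]$. On the upper half-plane, define the holomorphic function
\[
\Psi(w)\coloneqq T^{-\alpha}\exp\Big(\alpha\int\big(\Log(Tw-v)-\Log(w-v)\big)\nu(\mathrm dv)\Big).
\]
By \eqref{eq:frullani}, $\Psi(ir)=\E[e^{-iR/r}]$ for $r>0$. The identity $|x|=\frac2\pi\int_0^\infty(1-\cos(x/r))\d r$ gives
\[
\int_0^\infty\big(1-\re\Psi(ir)\big)\d r=\frac\pi2\,\E|R|.
\]
Since $\nu$ has compact support, $\Psi(w)=1+\E[R]/w+O(|w|^{-2})$ as $|w|\to\infty$.

Next, $1/\Lambda$ is locally integrable. Indeed, each point has an open neighborhood $J$ with $\beta\coloneqq\alpha\nu(J)<1$. On a smaller neighborhood, $1/\Lambda$ is bounded if $\nu(J)=0$. Otherwise, Jensen's inequality bounds it there by a multiple of $\int_J|w-v|^{-\beta}\nu(\mathrm dv)$, which is locally integrable in $w$.

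Thus, for almost every $w>0$, we have $\Lambda(w)>0$, and neither $w$ nor $Tw$ is an atom of $\nu$. For such $w$, monotone convergence of the moduli and dominated convergence of the arguments give
\[
\Psi(w+i0)=T^{-\alpha}\,\frac{\Lambda(Tw)}{\Lambda(w)}\,e^{-i\pi\alpha\nu((w,Tw])}.
\]
For $w$ in a bounded interval and $0<\varepsilon<1$, the value $|\Psi(w+i\varepsilon)|$ is at most a constant times $1/\Lambda(w)$. So the convergence also holds locally in $L^1$.

Apply Cauchy's theorem to $\Psi-1$ on $\{\re w>0,\ \im w>\varepsilon,\ |w|<K\}$, and take imaginary parts. Letting $\varepsilon\to0$ and then $K\to\infty$, we obtain
\[
\int_0^\infty\im\Psi(w+i0)\d w+\frac\pi2\,\E[R]+\frac\pi2\,\E|R|=0 .
\]
Hence $\E[R_+]=-\frac1\pi\int_0^\infty\im\Psi(w+i0)\d w$, which is the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:poly}}]
Assume i). By \eqref{eq:lauricella}, each $p_I$ is a finite combination of Dirichlet densities with integer parameters. Such a Dirichlet law arises from the uniform law on a simplex by adding coordinates in groups. Any one-dimensional linear image of that uniform law is a Dirac measure or has a B-spline density \cite{CS}. This proves ii), and ii) implies iii).

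Now assume iii). In steps 1--3, let $d=1$.
\\[1ex]
\emph{Step 1: Passing to all times.}
Let $\rho_u$ be the law of $Z_u/u$, and put $\rho_0\coloneqq\nu$. Piecewise polynomial laws have compact support, and $\rho_u\ge T^{-\alpha}\nu$. Hence $\nu$ is supported in some interval $[-c,c]$, and so is every $\rho_u$. Let
\[
G_u(\zeta)\coloneqq\int\frac{\rho_u(\mathrm dy)}{\zeta-y}.
\]
If $\rho_u$ is piecewise polynomial, some distributional derivative $\rho_u^{(r)}$ has finite support, and then $G_u^{(r)}$ is rational. Thus there are fixed $r,D\in\N$ such that, for uncountably many $u$, the function $G_u^{(r)}$ is rational with at most $D$ poles, counted with multiplicity.

By Kronecker's theorem \cite[Chapter XV]{Gantmacher}, a series $\sum_{n\ge0}a_n\zeta^{-n-1}$ is rational with at most $D$ poles if and only if its Hankel matrix $(a_{i+j})_{i,j\ge0}$ has rank at most $D$. The coefficients of $G_u^{(r)}$ are fixed multiples of moments of $\rho_u$. They are real-analytic in $u>0$, since for fixed $n+j$ the mixed moments solve the finite linear system
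\[
\frac{\mathrm d}{\mathrm du}\E[Z_u^nV_u^j]=n\,\E[Z_u^{n-1}V_u^{j+1}]+\frac{\alpha}{1+u}\big(\E[Z_u^n]\,\E[U_0^j]-\E[Z_u^nV_u^j]\big).
\]
Each Hankel minor of order $D+1$ is therefore analytic with uncountably many zeros. It vanishes for all $u>0$, and also for every weak limit of the $\rho_u$.
\\[1ex]
\emph{Step 2: Small times force finite support.}
Let $\nu_2$ be the law of $\Theta U_0+(1-\Theta)U_1$, with an independent uniform $\Theta\in[0,1]$, and let $H$ be its Stieltjes transform. Separating zero, one and several renewals gives
\[
\rho_u=\nu+\alpha u(\nu_2-\nu)+O(u^2)\qquad\text{in total variation as }u\to0 .
\]
By Step 1, $G_0^{(r)}$ has Hankel rank at most $D$. So $(G_u^{(r)}-G_0^{(r)})/u$ has Hankel rank at most $2D$, and the same holds for its limit $\alpha(H-G_0)^{(r)}$. Hence $G_0^{(r)}$ and $H^{(r)}$ are rational. Moreover,
\[
-H'(\zeta)=\E\int_0^1\frac{\d t}{(\zeta-tU_0-(1-t)U_1)^2}=\E\Big[\frac1{(\zeta-U_0)(\zeta-U_1)}\Big]=G_0(\zeta)^2 .
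\]
Thus both $G_0$ and $G_0^2$ have a rational derivative of order $r$. For large real $\zeta$, each of them is then a rational function plus a finite sum of terms $P(\zeta)\log(\zeta-b)$, with polynomials $P$ and distinct $b$.

Suppose that such a term occurs in $G_0$. Continuing $n$ times around $b$ turns $G_0$ into $G_0+2\pi inP$. Its square must be affine in $n$, because $G_0^2$ is of the same form. This forces $P=0$. Hence $G_0$ is rational, and $\nu$ has finite support by Stieltjes inversion.
\\[1ex]
\emph{Step 3: Large times force integrality.}
Write $\alpha\nu=\sum_{i=1}^mk_i\delta_{c_i}$ with $m\ge2$. The sums $\sum_{j\le M:A_j=c_i}W_j$ are independent, with Laplace transforms $\big(\frac{1+s/T}{1+s}\big)^{k_i}$. As $u\to\infty$, they converge in law, with bounded second moments, to independent gamma variables $\Gamma_i$ of shapes $k_i$. The total $\Gamma\coloneqq\sum_i\Gamma_i$ has shape $\alpha$ and is independent of $(\Gamma_i/\Gamma)_i$. By \eqref{eq:sizebias}, $\rho_u$ converges weakly to the law $\rho_\infty$ of $\sum_ic_i\Gamma_i/\Gamma$. Computing $\E\exp\big(\sum_i\Gamma_i(1+c_i-\zeta)\big)$ in two ways gives the classical identity
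\begin{equation}\label{eq:MK}
\int(\zeta-y)^{-\alpha}\rho_\infty(\mathrm dy)=\prod_{i=1}^m(\zeta-c_i)^{-k_i},\qquad\zeta>c .
\end{equation}
By Step 1 and Stieltjes inversion, $\rho_\infty^{(r)}$ has finite support $\{b_1,\dots,b_p\}$. Here $p\ge2$. Otherwise $\rho_\infty$ would be a polynomial on either side of a single point, and hence a Dirac measure by compactness of its support, contradicting $m\ge2$. Differentiating \eqref{eq:MK} $r$ times gives
\[
\sum_{j=1}^pQ_j(\zeta)(\zeta-b_j)^{-\alpha}=Q(\zeta)\prod_{i=1}^m(\zeta-c_i)^{-k_i}
\]
with rational functions $Q_j,Q$. Each $Q_j$ is nonzero, because $\rho_\infty^{(r)}$ is a nonzero combination of derivatives of $\delta_{b_j}$ near $b_j$, and $\alpha>0$. Also $Q\neq0$, because the product in \eqref{eq:MK} is not a polynomial.

Each of these $p+1$ terms is a joint eigenvector of analytic continuation around the points $b_j$ and $c_i$. If $\alpha\notin\N$, the $p\ge2$ terms on the left have pairwise different characters, so their sum cannot be a joint eigenvector. Hence $\alpha\in\N$. Then the left-hand side is rational, and all $k_i$ must be integers.
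\\[1ex]
\emph{Step 4: Arbitrary dimension.}
By the one-dimensional case, every coordinate marginal of $\nu$ has finite support; this is trivial for marginals which are Dirac measures. So $\nu$ has finite support. Choose $\xi$ such that $\langle\xi,\cdot\rangle$ is injective on this support. The one-dimensional case, applied to $\langle\xi,Z_u\rangle$, yields i).
\end{proof}

\end{document}
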